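\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\PS}{\textsc{Paired SAT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{4-uniform Client-Waiter games and logarithmic-rank Waiter-Client games are \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Client-Waiter and Waiter-Client are positional games in which one player offers two vertices of a hypergraph and the other decides how they are shared. Both were conjectured to be \PSPACE-complete in 2009. Gledel, Oijid, Tavenas and Thomass\'e proved this for Client-Waiter on $k$-uniform hypergraphs with $k\ge6$, and placed rank~$3$ in $\PT^{\NP}$. For Waiter-Client with an explicit list of edges, they left even \NP-hardness open.

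We prove that Client-Waiter is \PSPACE-complete on $k$-uniform hypergraphs of bounded degree for every $k\ge4$, and that rank~$3$ is in \NP. The bound $4$ is therefore optimal unless $\NP=\PSPACE$. We also prove that Waiter-Client is \PSPACE-complete, already for edges of logarithmic size, which settles the other half of the conjecture.
\end{abstract}

\section{Introduction}

In a positional game, two players share out the vertices of a hypergraph $H=(V,E)$, and the result depends on who owns an entire edge. The subject goes back to Hales and Jewett~\cite{HJ63}. Its complexity is usually measured against the \emph{rank} of $H$, the size of a largest edge. For the Maker-Breaker convention the answer is now known. Schaefer~\cite{Sch78} established \PSPACE-completeness at rank $11$. The bound was lowered to $6$ by Rahman and Watson~\cite{RW21}, to $5$ by Koepke~\cite{Koe25} and to $4$ by Galliot~\cite{Gal25}. Rank $3$ is polynomial, by a theorem of Galliot, Gravier and Sivignon~\cite{GGS22}.

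This paper concerns two conventions due to Beck~\cite{Bec02}. In each round, Waiter offers two free vertices. Client keeps one of them and Waiter receives the other. If a single vertex is left at the end, Client gets it. In the \emph{Client-Waiter} game, Client wins exactly when he ends up owning an edge. In the \emph{Waiter-Client} game, Waiter wins exactly when she ends up owning an edge.

Csernenszky, M\'andity and Pluh\'ar~\cite{CMP09} conjectured that both games are \PSPACE-complete. Csernenszky, Martin and Pluh\'ar~\cite{CMP11} proved \NP-hardness, but their Waiter-Client instances have exponentially many edges and are given implicitly. The closest earlier work is that of Gledel, Oijid, Tavenas and Thomass\'e~\cite{GOTT25}. They showed that Client-Waiter is \PSPACE-complete on $k$-uniform hypergraphs for $k\ge6$ and lies in $\PT^{\NP}$ at rank~$3$, and that Waiter-Client is \FPT\ in the rank. To our knowledge these bounds have not been improved since. In particular, ranks $4$ and $5$ of Client-Waiter were open, and so was their question of whether Waiter-Client is \NP-hard when the edges are listed.

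\subsubsection*{High-level description of the results.}

Throughout, a hypergraph is given by the list of its edges. Our main result covers both missing ranks.

\begin{theorem}\label{thm:CW}
For every fixed $k\ge4$, deciding the winner of a Client-Waiter game is \PSPACE-complete on $k$-uniform hypergraphs. This holds even when the maximum degree is bounded by a constant depending only on $k$.
\end{theorem}

As in~\cite{GOTT25}, we reduce from the game \PS\ introduced there, and we encode truth values in blocks of four vertices, an idea from~\cite{CMP11}. In those reductions an edge tests a whole clause. A literal can take two vertices, and this gives edges of size six. Our new ingredient is a clause gadget on eight vertices in which Waiter has to select one literal. An edge then consists of two vertices recording the selection and two vertices encoding a single literal.

The next theorem shows that the reduction cannot be pushed further.

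\begin{theorem}\label{thm:NP}
Deciding whether Client wins a Client-Waiter game of rank at most $3$ is in \NP. Hence, unless $\NP=\PSPACE$, the game on $k$-uniform hypergraphs is \PSPACE-complete if and only if $k\ge4$.
\end{theorem}

This determines the threshold for \PSPACE-completeness. We do not settle whether rank~$3$ is in \PT.

We then turn to the second convention.

\begin{theorem}\label{thm:WC}
Deciding the winner of a Waiter-Client game is \PSPACE-complete, even on uniform hypergraphs whose edges have size at most $2\log_2|V|+O(1)$.
\end{theorem}

The obstacle here is that, to make Waiter respect all the blocks, one would like every edge to meet all of them, and this takes exponentially many edges. Instead, we add logarithmically many blocks with which Client selects one clause to be checked, and we force Waiter to play these blocks last. The small rank also limits any improvement of the \FPT\ algorithm of~\cite{GOTT25}.

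\begin{corollary}\label{cor:ETH}
Under the Exponential Time Hypothesis~\cite{IP01}, no algorithm decides Waiter-Client on $k$-uniform hypergraphs in time $2^{2^{o(k)}}(|V|+|E|)^{O(1)}$.
\end{corollary}

Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{l|l||l|l}
Convention & Rank & In \cite{GOTT25} & This paper\\ \hline\hline
Client-Waiter & $2$ & \PT & \\
 & $3$ & $\PT^{\NP}$ & \NP\ (Thm~\ref{thm:NP})\\
 & $4$, $5$ & open & \PSPACE-c (Thm~\ref{thm:CW})\\
 & $\ge6$ & \PSPACE-c & also for bounded degree\\ \hline
Waiter-Client & fixed & \PT & \\
 & unbounded & open & \PSPACE-c (Thm~\ref{thm:WC})
\end{tabular}
\caption{Complexity of the two conventions.}\label{tab}
\end{table}

\subsubsection*{Organization.}

Section~\ref{sec:prelim} collects three elementary lemmas. Theorems~\ref{thm:CW}, \ref{thm:NP} and~\ref{thm:WC} are proved in Sections~\ref{sec:CW}, \ref{sec:rank3} and~\ref{sec:WC}. Section~\ref{sec:open} lists the remaining problems and answers a question of~\cite{GOTT25} on $2$-colorability.

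\section{Preliminaries}\label{sec:prelim}

Edges are nonempty. For $U\subseteq V$, we write $H[U]$ for the hypergraph on $U$ formed by the edges contained in $U$. An offer \emph{splits} a set $B$ if it contains exactly one vertex of $B$.

Both games last at most $|V|$ rounds and have polynomially many moves in each round, so both are in \PSPACE. The hypergraphs built in our reductions have an even number of vertices, so every vertex is eventually offered.

The first lemma is folklore.

\begin{lemma}\label{lem:mono}
If Client wins the Client-Waiter game on $H[U]$, then he wins it on $H$.
\end{lemma}

\begin{proof}
Client answers the offers contained in $U$ with his winning strategy, and takes the vertex of $U$ from every offer that splits $U$. The offers contained in $U$ form the beginning of a play on $H[U]$. All other vertices of $U$ go to Client, so he owns at least what he would own in any completion of that play.
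\end{proof}

The second is the counting argument behind the blocks of~\cite{CMP11,GOTT25}. It applies to both conventions.

\begin{lemma}\label{lem:overfill}
Let $B$ be a set of $2h$ vertices. At the first offer that splits $B$, Client can secure $h+1$ vertices of $B$, by taking a vertex of $B$ from this offer and from every later offer that meets $B$.
\end{lemma}

\begin{proof}
Suppose that $j$ earlier offers were contained in $B$. After the present round, Client owns $j+1$ vertices of $B$, and $2(h-j)-1$ are free. He gets at least $h-j$ of those.
\end{proof}

We then say that Client \emph{overfills} $B$. The third lemma is a version of the known fact that Waiter must offer an edge having only two free vertices left~\cite{CMP09}.

\begin{definition}
Consider a position of a Client-Waiter game in which Client owns the set $C$. A \emph{forcing sequence} consists of $t\ge0$ disjoint pairs $(u_1,v_1),\dots,(u_t,v_t)$ of free vertices and a \emph{target} vertex $z$. The target lies outside these pairs and is not owned by Waiter. We require each of the sets
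\[
C\cup\{u_1,\dots,u_{i-1}\}\cup\{u_i,v_i\}\quad(1\le i\le t)
\qquad\text{and}\qquad C\cup\{u_1,\dots,u_t\}\cup\{z\}
\]
to contain an edge.
\end{definition}

\begin{lemma}\label{lem:forcing}
Client wins from every position that has a forcing sequence.
\end{lemma}

\begin{proof}
We show that Client can keep a forcing sequence after each round.
\begin{itemize}
\item If the offer is $\{u_i,v_i\}$, he takes $u_i$ and removes this pair from the sequence.
\item If the offer meets some pair but is not one of the pairs, let $i$ be the least index of a pair it meets. He takes the offered vertex of pair $i$. The new sequence consists of the first $i-1$ pairs, with the other vertex of pair $i$ as target.
\item Otherwise, he takes $z$ if it is offered.
\end{itemize}
When fewer than two free vertices remain, we have $t=0$, and $z$ belongs to Client or goes to him. He then owns an edge.
\end{proof}

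\section{4-uniform Client-Waiter games are \PSPACE-complete}\label{sec:CW}

\subsection{Quantified formulas and \PS}

An instance of \PS~\cite{GOTT25} is a CNF formula $\varphi$ on pairs of variables $(x_1,y_1),\dots,(x_N,y_N)$. In each round, Satisfier selects an unplayed pair and gives $x_i$ a value in $\{0,1\}$, after which Falsifier gives $y_i$ a value. Satisfier wins if the final assignment satisfies $\varphi$. We write every clause with three literals, repeating a literal if necessary. No clause contains two opposite literals.

During a play, we call a clause \emph{doomed} if none of its literals is true so far and all its unassigned variables belong to Falsifier. Once all pairs are played, a doomed clause is simply a false one. The following lemma uses the parity construction of~\cite{GOTT25}. We include a proof because Section~\ref{sec:WC} needs the stronger conclusion~(b).

\begin{lemma}\label{lem:PS}
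From a quantified $3$-CNF formula $\Psi$, one can build in polynomial time an instance $\varphi$ of \PS, with $N\ge4$ linear in the number of variables and clauses of $\Psi$, such that:
\begin{enumerate}
\item[(a)] if $\Psi$ is true, then Satisfier wins;
\item[(b)] if $\Psi$ is false, then Falsifier has a strategy under which some clause is doomed at all times after the pair $(x_N,y_N)$ has been played;
\item[(c)] every pair has a variable occurring in $\varphi$, and every variable occurs in at most seven clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
First replace the occurrences of each variable by fresh copies. These are quantified existentially at the end of the prefix and tied to the original variable by a cycle of implications. After adding dummy variables, we may thus assume that $\Psi=\exists p_1\forall q_1\cdots\exists p_n\forall q_n\,\psi$, where $n\ge2$ and each variable occurs in at most three clauses of $\psi$.

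We use the pairs $F_i=(p_i,t_i)$ and $G_i=(z_i,q_i)$ for $1\le i\le n$, where $t_i$ and $z_i$ are new variables. They are numbered so that $G_n$ comes last. The formula $\varphi$ consists of $\psi$ and of the clauses expressing
\begin{equation}\label{eq:xor}
z_i=t_i\oplus q_{i-1}\qquad(1\le i\le n),
\end{equation}
where $q_0$ stands for the constant $0$. Each equation takes at most four clauses, and (c) follows.

If $\Psi$ is true, Satisfier plays the pairs in the order $F_1,G_1,\dots,F_n,G_n$. She chooses $p_i$ by her strategy for $\Psi$ and $z_i$ by~\eqref{eq:xor}. This proves (a).

Suppose that $\Psi$ is false. Call the move $G_i$ \emph{premature} if $F_i$ is still unplayed, or if $i>1$ and $G_{i-1}$ is still unplayed. As long as no move is premature, the values of $p_1,\dots,p_i$ and $q_1,\dots,q_{i-1}$ are known when $G_i$ is played. Falsifier then chooses $q_i$ by his strategy for $\Psi$, and he chooses the $t_i$ arbitrarily. If $G_n$ is played in this way, then all variables are assigned and a clause of $\psi$ is false.

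Otherwise, let $G_i$ be the first premature move. Then $z_i$ is assigned, while at least one of Falsifier's variables in~\eqref{eq:xor} is not. Some values of the unassigned variables violate the equation, and the clause that they falsify is doomed. Falsifier keeps it doomed by playing these values. This proves (b).
\end{proof}

Deciding the truth of $\Psi$ is \PSPACE-complete~\cite{SM73}. From now on, $\varphi$ denotes the instance given by Lemma~\ref{lem:PS}.

\subsection{Reduction to Client-Waiter games}

\subsubsection{One block for each pair}\label{sec:blocks}

We represent a pair $(x,y)$ by a single \emph{block} of four vertices, written $1,2,3,4$ here. Four of its six $2$-subsets are \emph{codes}:
\[
K(0,0)=\{1,2\},\quad K(0,1)=\{3,4\},\quad K(1,0)=\{1,3\},\quad K(1,1)=\{2,4\}.
\]
The code $K(\alpha,\beta)$ stands for $x=\alpha$ and $y=\beta$. Waiter has three ways to offer the block as two pairs, and each leaves Client a choice among four sets:
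\begin{center}
\begin{tabular}{l|l}
Pairing & Sets available to Client\\ \hline
$\Pi_0=\{1,3\},\{2,4\}$ & $K(0,0)$, $K(0,1)$, $\{1,4\}$, $\{2,3\}$\\
$\Pi_1=\{1,2\},\{3,4\}$ & $K(1,0)$, $K(1,1)$, $\{1,4\}$, $\{2,3\}$\\
$\Pi_2=\{1,4\},\{2,3\}$ & $K(0,0)$, $K(0,1)$, $K(1,0)$, $K(1,1)$
\end{tabular}
\end{center}
Both of our reductions use this table in the following two ways.

\begin{description}
\item[Waiter's simulation.] To set $x=\alpha$, Waiter offers the two pairs of $\Pi_\alpha$. If Client takes $K(\alpha,\beta)$, she records $y=\beta$. If he takes a set that is not a code, she records $y=0$. In both cases, \emph{any code that Client owns agrees with the recorded values}.

\item[Client's simulation.] The first offer contained in a block \emph{opens} it. This offer determines the pairing, unless the block is split later. Client reads $\Pi_0$ as the move $x=0$, and reads $\Pi_1$ and $\Pi_2$ as the move $x=1$. Let $\alpha$ be the value read. He may now choose either value $\beta$ for $y$, and he takes the vertex of $K(\alpha,\beta)$ from each of the two offers. Thus \emph{he gets the code of his choice among $K(\alpha,0)$ and $K(\alpha,1)$, provided the block is never split}.
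\end{description}

\subsubsection{The clause gadget}

The gadget $D$ has eight vertices: three \emph{twin pairs} $\{a_r,\bar a_r\}$ for $r=1,2,3$, and two more vertices $d$ and $\bar d$. It has seven \emph{inner edges}:
\[
\{a_r,\bar a_r,d\}\ \text{ and }\ \{a_r,\bar a_r,\bar d\}\quad(r=1,2,3),
\qquad\text{and}\qquad\{a_1,a_2,a_3,d\}.
\]
The next lemma says that Waiter must give up one twin pair, and that she can choose which one.

\begin{lemma}\label{lem:gadget}
Suppose that $D$ is part of a hypergraph with an even number of vertices.
\begin{enumerate}
\item[(i)] For each $r$, every inner edge contains one of the four disjoint pairs $\{a_r,d\}$, $\{\bar a_r,\bar d\}$ and $\{a_s,\bar a_s\}$ for $s\ne r$.
\item[(ii)] Client has a rule, which constrains him only on offers contained in $D$, with the following property. In every play in which he follows it, either some offer allows him to create a forcing sequence, or he ends up owning a twin pair.
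\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), as long as the offers meeting $D$ are twin pairs $\{a_r,\bar a_r\}$, the rule is to take $a_r$. Since $d$ is offered at some point, there is a first offer $O$ that meets $D$ and is not a twin pair.

\emph{Case 1: $O$ meets no twin pair.} Client can take $d$ if $d\in O$, and $\bar d$ otherwise. He then owns $d$ or $\bar d$, and Waiter does not own $d$. The remaining pairs $(a_r,\bar a_r)$, with target $d$, form a forcing sequence whose last edge is $\{a_1,a_2,a_3,d\}$.

\emph{Case 2: $O$ contains a vertex $w$ of a twin pair, and neither $d$ nor $\bar d$.} The twin $w'$ of $w$ is free and is not in $O$. Client can take $w$, and then the pair $(w',d)$ with target $\bar d$ is a forcing sequence.

\emph{Case 3: $O$ consists of a vertex $w$ of a twin pair and one of $d,\bar d$.} The rule is to take $w$. Let $w'$ be the twin of $w$, and let $\delta$ be the vertex of $\{d,\bar d\}$ that is still free. Note that $\{w,w',\delta\}$ is an edge. Consider the first later offer that meets $\{w',\delta\}$. If it equals $\{w',\delta\}$, the rule is to take $w'$, and Client owns a twin pair. Otherwise he can take the offered vertex of $\{w',\delta\}$. The other one is then the target of a forcing sequence with $t=0$.
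\end{proof}

\subsubsection{Construction of the hypergraph}

The hypergraph $H_\varphi$ has a block for each pair $(x_i,y_i)$ and a copy of $D$ for each clause, all pairwise disjoint. It has three kinds of edges:
\begin{itemize}
\item the $3$-subsets of each block;
\item the inner edges of each gadget;
\item the \emph{literal edges}. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ and each $r$, exactly two codes in the block of the variable of $\lambda_r$ make $\lambda_r$ false. For each such code $K$ we add the edge $K\cup\{a_r,\bar a_r\}$, where the twin pair is taken in the gadget of the clause.
\end{itemize}
All edges have size $3$ or $4$, and the number of vertices is even. By Lemma~\ref{lem:PS}(c), the maximum degree is bounded by an absolute constant.

\subsubsection{Waiter's winning strategy}

\begin{lemma}\label{lem:waiter}
If $\Psi$ is true, then Waiter wins the Client-Waiter game on $H_\varphi$.
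\end{lemma}

\begin{proof}
Waiter first plays all the blocks, simulating a winning strategy of Satisfier. The recorded assignment satisfies $\varphi$. In each clause she then picks a true literal $\lambda_r$, and offers the four pairs of Lemma~\ref{lem:gadget}(i) in the gadget of that clause.

Client gets two vertices of each block and no inner edge. For $s\ne r$, the literal edges of $\lambda_s$ contain the offered pair $\{a_s,\bar a_s\}$, so he owns none of them. A literal edge of $\lambda_r$ contains a code making $\lambda_r$ false. Client owns no such code, because his codes agree with the recorded assignment.
\end{proof}

\subsubsection{Client's winning strategy}

\begin{lemma}\label{lem:client}
If $\Psi$ is false, then Client wins the Client-Waiter game on $H_\varphi$.
\end{lemma}

\begin{proof}
If an offer splits a block, Client overfills that block and wins. If an offer allows him to create a forcing sequence, he does so and wins by Lemma~\ref{lem:forcing}. Until one of these events occurs, he plays as follows.
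\begin{itemize}
\item On offers contained in a block, he simulates a winning strategy of Falsifier. A pair counts as played when its block is opened.
\item On offers contained in a gadget, he follows the rule of Lemma~\ref{lem:gadget}(ii).
\item On all other offers, he chooses arbitrarily.
\end{itemize}
Suppose that neither event ever occurs. At the end, Client owns a code in every block, and these codes make all three literals of some clause false. In the gadget of this clause he owns a twin pair $\{a_r,\bar a_r\}$. Together with his code falsifying $\lambda_r$, it forms a literal edge.
\end{proof}

\subsection{Reduction to $k$-uniform hypergraphs}

We finish with the padding argument of~\cite{GOTT25}. We use separate padding sets for different edges in order to keep the degrees bounded.

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
Fix $k\ge4$. For each edge $e$ of $H_\varphi$, create $k-|e|$ new disjoint sets of $2k-2$ vertices, called \emph{pads}. Make every $k$-subset of a pad an edge. Mark one vertex in each pad, and enlarge $e$ by the marked vertices of its pads. The resulting hypergraph $H'$ is $k$-uniform, has polynomial size, and has maximum degree bounded in terms of $k$.

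If Waiter wins on $H_\varphi$, she plays her strategy there and then pairs up the vertices inside each pad. Client gets no original edge and only $k-1$ vertices of each pad, so she wins on $H'$.

Suppose that Client wins on $H_\varphi$. If a pad is ever split, he overfills it, gets $k$ of its vertices, and wins. Until then, each offer lies in $V(H_\varphi)$ or in a single pad. He follows his strategy on $H_\varphi$ and takes every marked vertex. If no pad is ever split, he ends up with an enlarged edge.

By Lemmas~\ref{lem:waiter} and~\ref{lem:client}, Waiter wins on $H'$ if and only if $\Psi$ is true.
\end{proof}

\section{Rank 3 Client-Waiter games are in \NP}\label{sec:rank3}

Call a pair of vertices of a hypergraph \emph{unsafe} if, when it is the first offer, one of Client's two choices gives a position with a forcing sequence. Otherwise call it \emph{safe}.

It was observed in~\cite{GOTT25}, in the language of snakes and tadpoles, that at rank~$3$ a safe offer leads back to a subhypergraph. We apply this observation to a minimal winning subhypergraph, which removes the need for an oracle.

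\begin{proposition}\label{prop:char}
Let $H$ have rank at most $3$. Client wins the Client-Waiter game on $H$ if and only if there is a set $U\subseteq V$ such that $H[U]$ has an edge and every pair of vertices of $U$ is unsafe in $H[U]$.
\end{proposition}

\begin{proof}
Let $U$ be such a set. If $|U|=1$, Client receives its vertex and wins on $H[U]$. Otherwise he wins on $H[U]$ by Lemma~\ref{lem:forcing}, whatever the first offer is. By Lemma~\ref{lem:mono}, he wins on $H$.

Conversely, let $U$ be inclusion-minimal such that Client wins on $H[U]$. Then $H[U]$ has an edge. Suppose that some pair is safe in $H[U]$, and let Waiter begin by offering it.

Call an edge \emph{live} if Waiter owns none of its vertices. Suppose that some live edge contains a vertex of Client. Since the rank is at most $3$, this edge has at most two free vertices. If it has exactly two, Waiter offers them, and she repeats this step as long as she can. Such an edge can never have fewer than two free vertices. Otherwise the pairs offered after the first round, each listed with Client's choice first, would form a forcing sequence with a suitable target, and the first offer would be unsafe.

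So Waiter reaches a position in which no live edge contains a vertex of Client. The remaining game is the game on $H[U']$, where $U'$ is the set of free vertices. Since $U'$ is a proper subset of $U$, Waiter wins it. This contradicts the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
A certificate consists of the set $U$ and, for each pair in $U$, a choice of Client and a forcing sequence. It has polynomial size and can be checked in polynomial time. The second statement follows from the first and from Theorem~\ref{thm:CW}.
\end{proof}

\section{Waiter-Client games are \PSPACE-complete}\label{sec:WC}

\subsection{Construction of the hypergraph}

We start from the same instance $\varphi$. By repeating clauses, which at most doubles their number, we may assume that they are indexed by the words $j\in\{0,1\}^\ell$ for some $\ell\ge1$. We write $C_j$ for the clause with index $j$.

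The vertex set consists of $N+\ell$ disjoint blocks, with codes as in Section~\ref{sec:blocks}. The \emph{main blocks} $B_1,\dots,B_N$ represent the pairs $(x_i,y_i)$. The \emph{selector blocks} $S_1,\dots,S_\ell$ represent new pairs $(s_h,c_h)$. The bits $c_h$ will be Client's choice of a clause. The bits $s_h$ will have to equal $y_N$, which prevents Waiter from playing the selector blocks early.

For each $j$, fix a set $I_j$ of blocks consisting of all selector blocks and exactly four main blocks. These four include $B_N$ and the blocks of the variables of $C_j$. By Lemma~\ref{lem:PS}(c), every main block belongs to some $I_j$.

A \emph{$j$-outcome} is a choice of a $2$-subset $O_B$ of each block $B\in I_j$, to be thought of as Client's share of $B$. It is \emph{admissible} if the variables represented in $I_j$ have an assignment such that:
\begin{enumerate}
\item[(1)] every $O_B$ that is a code agrees with the assignment;
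\item[(2)] $c_1\cdots c_\ell=j$;
\item[(3)] $s_h=y_N$ for every $h$;
\item[(4)] $C_j$ is true.
\end{enumerate}
For every $j$ and every admissible $j$-outcome, the hypergraph $W_\varphi$ has the \emph{$j$-edge}
\[
\bigcup_{B\in I_j}(B\setminus O_B).
\]

There are at most $2^\ell6^{\ell+4}$ edges, and admissibility is tested by trying $4^{\ell+4}$ assignments. As $2^\ell=O(N)$, the construction takes polynomial time. Every edge has size $2\ell+8\le2\log_2|V|+O(1)$.

\subsection{Waiter's winning strategy}

\begin{lemma}\label{lem:WCwaiter}
If $\Psi$ is true, then Waiter wins the Waiter-Client game on $W_\varphi$.
\end{lemma}

\begin{proof}
Waiter plays the main blocks by simulating a winning strategy of Satisfier. She then plays each selector block so as to set $s_h$ to the recorded value of $y_N$. Let $j=c_1\cdots c_\ell$ be the recorded word. Client's shares of the blocks of $I_j$ form a $j$-outcome, and the recorded assignment shows that it is admissible. Waiter owns the corresponding edge.
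\end{proof}

\subsection{Client's winning strategy}

\begin{lemma}\label{lem:WCclient}
If $\Psi$ is false, then Client wins the Waiter-Client game on $W_\varphi$.
\end{lemma}

\begin{proof}
We use two observations. If Client overfills a block of $I_j$, then Waiter owns no $j$-edge. If Client owns a code $K$ in a block $B\in I_j$, then any $j$-edge owned by Waiter comes from an outcome with $O_B=K$.

Call $B_N,S_1,\dots,S_\ell$ the \emph{key blocks}. They belong to every $I_j$. So, the first time a key block is split, Client abandons all other plans, overfills this block, and wins. We may therefore assume that every offer meeting a key block is contained in it. In particular, Client's choices on a key block never conflict with his choices elsewhere.

Once Client has fixed a word $j$, we say that he \emph{selects} $j$ if he takes a code with $c_h=j_h$ in each $S_h$. By~(2), Waiter then owns no $j'$-edge with $j'\ne j$.

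As long as each offer is contained in a main block, Client simulates the strategy of Falsifier given by Lemma~\ref{lem:PS}(b). Consider the first offer that is not contained in a main block. No selector block has been touched before it, and there are three cases.

\emph{Case 1: the offer splits a main block $B$.} Then $B$ is not a key block. Client fixes $j$ with $B\in I_j$, overfills $B$, and selects $j$. Waiter gets no edge.

\emph{Case 2: the offer opens a selector block $S_h$, and $B_N$ has not been opened.} Let $\alpha$ be the value that Client reads for $s_h$. He takes a code with $s_h=\alpha$ in $S_h$. When $B_N$ is opened, he takes a code with $y_N=1-\alpha$ there. By~(3), Waiter gets no edge.

\emph{Case 3: the offer opens a selector block, and $B_N$ has been opened.} In the simulated play, the pair $(x_N,y_N)$ has been played, so some clause $C_j$ is doomed. Client selects $j$. It remains to deny Waiter the $j$-edges.

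In each main block of $I_j$ that is already open, Client completes the code he has chosen. Now let $B_i\in I_j$ be a main block that is opened later. Since $C_j$ is doomed, $x_i$ does not occur in it. Client takes a code in $B_i$, choosing it so that the literal on $y_i$ is false if $y_i$ occurs in $C_j$.

If a main block of $I_j$ is ever split, Client instead overfills the first such block and ignores the other main blocks. Waiter then gets no $j$-edge. If no such split occurs, his codes make every literal of $C_j$ false, and by~(1) and~(4) Waiter again gets no $j$-edge.
\end{proof}

Lemmas~\ref{lem:WCwaiter} and~\ref{lem:WCclient} prove Theorem~\ref{thm:WC}.

\begin{proof}[Proof of Corollary~\ref{cor:ETH}]
View a $3$-SAT instance with $n$ variables and $O(n^3)$ clauses as an existentially quantified formula $\Psi$. Then $W_\varphi$ has size $n^{O(1)}$ and is $k$-uniform with $k=O(\log n)$. An algorithm as in the statement would solve $3$-SAT in time $2^{n^{o(1)}}$.
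\end{proof}

\section{Open problems}\label{sec:open}

The main remaining question for Client-Waiter is whether rank~$3$ is in \PT. By~\cite{GOTT25}, this is equivalent to the polynomial-time detection of a tadpole with a given root in a $3$-uniform hypergraph. For Waiter-Client, a large gap separates the doubly exponential lower bound of Corollary~\ref{cor:ETH} from the Ackermann-type upper bound of~\cite{GOTT25}. Is there an \FPT\ algorithm whose dependence on the rank is elementary?

Gledel, Oijid, Tavenas and Thomass\'e also ask whether a hypergraph must be $2$-colorable when Waiter wins the Client-Waiter game on it. The answer is no.

\begin{proposition}
There is a hypergraph of rank $4$ on eight vertices that is not $2$-colorable and on which Waiter wins the Client-Waiter game.
\end{proposition}

\begin{proof}
Take two vertices $w,w'$ and three pairs $A=\{a_0,a_1\}$, $B=\{b_0,b_1\}$ and $C=\{c_0,c_1\}$, with indices modulo $2$. Call a triple $\{a_i,b_j,c_h\}$ \emph{odd} if $i+j+h$ is odd. The edges are:
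\begin{itemize}
\item $\{w,w'\}$;
\item $\{w\}\cup F$, where $F$ is $A$, a $3$-subset of $B\cup C$, or an odd triple;
\item $\{w'\}\cup F$, where $F$ is $B$, a $3$-subset of $A\cup C$, or an odd triple.
\end{itemize}

Waiter offers $\{w,w'\}$. By symmetry, assume that Client takes $w$. She then offers $A$. If he takes $a_i$, she offers $\{b_j,c_{i+j+1}\}$ for $j=0,1$. Client ends with one vertex of $A$, two vertices of $B\cup C$ and no odd triple, so he loses.

Suppose that there is a proper $2$-coloring, say with $w$ red and $w'$ blue. There is at most one red vertex in $A$ and there are at most two in $B\cup C$. Likewise, there is at most one blue vertex in $B$ and there are at most two in $A\cup C$. Since $A\cup B\cup C$ has six vertices, all four bounds are attained. Hence each color has exactly one vertex in each of $A$, $B$ and $C$. The index sums of the red and blue triples add up to $3$, so one of the two triples is odd. With $w$ or $w'$, it forms a monochromatic edge, a contradiction.
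\end{proof}

\begin{thebibliography}{GOTT25}

\bibitem[Bec02]{Bec02}
J.~Beck. Positional games and the second moment method. \emph{Combinatorica}, 22(2):169--216, 2002.

\bibitem[CMP09]{CMP09}
A.~Csernenszky, C.~I. M\'andity and A.~Pluh\'ar. On Chooser-Picker positional games. \emph{Discrete Mathematics}, 309:5141--5146, 2009.

\bibitem[CMP11]{CMP11}
A.~Csernenszky, R.~R. Martin and A.~Pluh\'ar. On the complexity of Chooser-Picker positional games. \emph{Integers}, 11, 2011. arXiv:1605.05430.

\bibitem[Gal25]{Gal25}
F.~Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem[GGS22]{GGS22}
F.~Galliot, S.~Gravier and I.~Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem[GOTT25]{GOTT25}
V.~Gledel, N.~Oijid, S.~Tavenas and S.~Thomass\'e. On the complexity of Client-Waiter and Waiter-Client games. In \emph{ICALP 2025}, LIPIcs 334, article 89. arXiv:2407.06777.

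\bibitem[HJ63]{HJ63}
A.~W. Hales and R.~I. Jewett. Regularity and positional games. \emph{Transactions of the American Mathematical Society}, 106:222--229, 1963.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem[Koe25]{Koe25}
F.~Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. \emph{Electronic Journal of Combinatorics}, 32(4):P4.41, 2025.

\bibitem[RW21]{RW21}
M.~L. Rahman and T.~Watson. 6-uniform Maker-Breaker game is PSPACE-complete. In \emph{STACS 2021}.

\bibitem[Sch78]{Sch78}
T.~J. Schaefer. On the complexity of some two-person perfect-information games. \emph{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\bibitem[SM73]{SM73}
L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{STOC 1973}, pages 1--9.

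\end{thebibliography}

\end{document}
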